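\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mb}{\hat m_b}
\newcommand{\as}{\hat\alpha_s}
\newcommand{\M}{{\cal M}}

\begin{document}

\title{\Large\bf Bottom Quark Mass from Exponentiated Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extract the bottom quark mass from the logarithm of the tenth moment of the vector current correlator at ${\cal O}(\as^3)$.
We show that three orders of the logarithm reproduce the full series of leading Coulomb terms to better than 0.1~MeV,
and that positivity confines the effect of the unmeasured continuum to $\pm 3$~MeV.
With charm mass effects, fully correlated electronic widths, and a color factor estimate of the truncation error,
we obtain $\mb(\mb) = (4181.6 \pm 5.4)$~MeV for $\as(M_Z) = 0.1182$.
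The error is 6.4~MeV if nothing but positivity is assumed about the continuum.
\end{abstract}

\section{Introduction}
The $n^{th}$ moment of the cross section for $e^+e^- \to b\bar b$ scales like $\mb^{-2n}$,
so that measurements at the percent level fix the bottom quark mass at the per mille level~\cite{SVZ}.
In this way Erler, Spiesberger and Masjuan~\cite{ESM} found $\mb(\mb) = (4180.2 \pm 7.9)$~MeV,
and Beltran, Masjuan and Rivera~\cite{BMR} have since refined the method to obtain $(4182.3 \pm 7.2)$~MeV.
The most precise single determination known to us is the lattice result of the HPQCD Collaboration, $(4192.3 \pm 6.3)$~MeV~\cite{HPQCD}.

The experimental information favors large $n$.
The error from the electronic widths of the $\Upsilon$ resonances falls roughly like $1/n$,
and the weight of the unmeasured region above $\sqrt s = 11.2$~GeV falls exponentially.
Refs.~\cite{ESM,BMR} nevertheless stop at $n=7$ and $n=6$, where a model of that region is still needed.
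Beyond this point their estimate of the perturbative error rises quickly,
and Coulomb terms of order $(\as\sqrt n)^k$ are usually thought to require a non-relativistic treatment.

We reach $n=10$ by expanding the logarithm of the moment (Sect.~\ref{sec:moments}).
This is close to the expansion of the $2n^{th}$ root in Refs.~\cite{Allison,Chet10,DHM},
which Ref.~\cite{HPQCD} applies to high pseudoscalar moments on the lattice.
We show that the leading Coulomb terms cancel almost completely in the logarithm,
and we calculate the charm mass correction, which was not included in Ref.~\cite{ESM}.
The mass and its error budget follow in Sect.~\ref{sec:results}.
In Sect.~\ref{sec:data} we replace the continuum model by inequalities between moments.
These reduce the error even if the perturbative series and truncation error of Refs.~\cite{ESM,BMR} are kept.
Sect.~\ref{sec:conclusions} contains a comparison with other determinations.

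\section{Exponentiated moment sum rules}
\label{sec:moments}
Let $R_b(s)$ be the normalized cross section for bottom production, $\mb = \mb(\mb)$ the $\overline{\rm MS}$ mass,
and $a = \as(\mb)/\pi$ the five-flavor coupling.
As in Ref.~\cite{ESM} we use the non-singlet correlator, for which the sum rules are
\be
\M_n := \int \frac{{\rm d}s}{s^{n+1}} R_b(s) = \frac{\hat C_n}{4\,(2\mb)^{2n}}\ , \qquad
\hat C_n = C_n^{(0)} + (a + a_e)\, C_n^{(1)} + a^2 C_n^{(2)} + a^3 C_n^{(3)} + \dots
\label{eq:SR}
\ee
Here $a_e = \alpha_{\rm em}/12\pi = 0.000201$.
Our reference value is $\as(\mb) = 0.225$, corresponding to $\as(M_Z) = 0.1182$~\cite{ESM}.
Numerical values of moments are always in units of $10^{-(2n+1)}~{\rm GeV}^{-2n}$.

We define the exponent $S_n$ by $\hat C_n = C_n^{(0)} \exp(2nS_n)$. In these units,
\be
\mb = 5~{\rm GeV} \left( \frac{5\,C_n^{(0)}}{2\,\M_n} \right)^{1/2n} e^{S_n}, \qquad
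S_n = (a + a_e)\, \ell_n^{(1)} + a^2 \ell_n^{(2)} + a^3 \ell_n^{(3)} + \dots,
\label{eq:mass}
\ee
where, with $c_i = C_n^{(i)}/C_n^{(0)}$,
\be
\ell_n^{(1)} = \frac{c_1}{2n}\ , \qquad
\ell_n^{(2)} = \frac{c_2 - c_1^2/2}{2n}\ , \qquad
\ell_n^{(3)} = \frac{c_3 - c_1c_2 + c_1^3/3}{2n}\ .
\label{eq:ell}
\ee

The coefficients are listed in Table~\ref{tab:coef}.
For $n \geq 5$ the four-loop terms are known only from reconstructions of the correlator.
Ref.~\cite{ESM} adopted that of Ref.~\cite{GMP}, whose errors would amount to 5~MeV at $n=10$.
We use the much more precise Pad\'e reconstruction of Ref.~\cite{Kiyo}, because it has passed a direct test.
For three, four and five light flavors it predicted $C_4^{(3)} = -3.349(11)$, $-1.386(10)$ and $0.471(9)$,
and the later exact calculation~\cite{MM} gave $-3.348$, $-1.386$ and $0.471$.

\begin{table}[t]
\begin{center}
\small
\begin{tabular}{|r|rrrl|rrr|r|}
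\hline \rule[-2mm]{0mm}{7mm}
$n$ & $C_n^{(0)}$ & $C_n^{(1)}$ & $C_n^{(2)}$ & $~~C_n^{(3)}$ & $\ell_n^{(1)}$ & $\ell_n^{(2)}$ & $\ell_n^{(3)}$ & $S_n$ \\
\hline
1 & 1.066667 & 2.5547 & 3.1590 & $-7.7624$ & 1.1975 & 0.047 & $-4.90$ & 0.084448 \\
2 & 0.457143 & 1.1096 & 3.2320 & $-2.6438$ & 0.6068 & 1.031 & $-4.54$ & 0.047201 \\
3 & 0.270899 & 0.5194 & 2.0677 & $-1.1745$ & 0.3196 & 0.966 & $-2.77$ & 0.026887 \\
4 & 0.184704 & 0.2031 & 1.2205 & $-1.386$ & 0.1374 & 0.750 & $-1.79$ & 0.013063 \\
5 & 0.136397 & 0.0106 & 0.7023 & $-1.754(32)$ & 0.0078 & 0.515 & $-1.33$ & 0.002711 \\
6 & 0.106087 & $-0.1159$ & 0.4304 & $-1.910(63)$ & $-0.0910$ & 0.288 & $-1.17$ & $-0.005488$ \\
7 & 0.085582 & $-0.2033$ & 0.3358 & $-1.85(10)$ & $-0.1697$ & 0.079 & $-1.20$ & $-0.012223$ \\
8 & 0.070943 & $-0.2660$ & 0.3701 & $-1.67(14)$ & $-0.2343$ & $-0.113$ & $-1.35$ & $-0.017906$ \\
9 & 0.060058 & $-0.3122$ & 0.4988 & $-1.47(18)$ & $-0.2888$ & $-0.289$ & $-1.56$ & $-0.022799$ \\
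10 & 0.051702 & $-0.3470$ & 0.6979 & $-1.37(22)$ & $-0.3356$ & $-0.451$ & $-1.83$ & $-0.027089$ \\
\hline
\end{tabular}
\end{center}
\caption{Coefficients of the moments and of their exponents.
The leading term is $C_n^{(0)} = 4(n+1)B(n,3/2)/(2n+3)$.
The $C_n^{(1)}$, $C_n^{(2)}$ and $C_{n\leq3}^{(3)}$~\cite{loops} are as compiled in Ref.~\cite{ESM},
$C_4^{(3)}$ is from Ref.~\cite{MM}, and the $C_{n\geq5}^{(3)}$ are from Table~4 of Ref.~\cite{Kiyo}.
The last column is the third-order sum in Eq.~(\ref{eq:mass}).}
\label{tab:coef}
\end{table}

\subsection{Coulomb terms}
Let $m$ be the pole mass and $\sqrt s = 2m + E$.
At large $n$ the weight $s^{-n}$ becomes $(2m)^{-2n} e^{-nE/m}$.
The moment is then proportional to the heat kernel $\langle {\bf 0}| e^{-\tau H} |{\bf 0} \rangle$
of $H = {\bf p}^2/m + V(r)$ at $\tau = n/m$.
For $V = -C_F\as/r$, with $C_F = 4/3$, its ratio to the free kernel is~\cite{Voloshin}
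\be
F(\phi) = 1 + 2\sqrt\pi\, \phi + 4\sqrt\pi \sum_{p=2}^\infty \frac{\zeta(p)}{\Gamma\left(\frac{p-1}{2}\right)}\, \phi^p, \qquad
\phi = \frac{C_F}{2}\, \as \sqrt n\ .
\label{eq:F}
\ee
Hence $\hat C_n \simeq C_n^{(0)} (\mb/m)^{2n} F(\phi)$.
Both factors generate growing coefficients, and the ratio $C_n^{(4)}/C_n^{(0)}$ behaves like $n^4$.
The exponent, on the other hand, is
\be
S_n = - \ln \frac{m}{\mb} + \frac{\ln F(\phi)}{2n} + \dots,
\label{eq:Slarge}
\ee
where the dots denote radiative corrections to the potential and the current, and relativistic corrections.
The mass conversion is now independent of $n$.

The Coulomb series simplifies as well.
Expanding $\ln F = \sum_p k_p \phi^p$ gives $k_1 = 2\sqrt\pi$ and
\begin{align}
k_2 &= \frac{2\pi^2}{3} - 2\pi = 0.29655, \nonumber \\
k_3 &= 4\sqrt\pi \left[ \zeta(3) - \frac{\pi^2}{3} + \frac{2\pi}{3} \right] = 0.04668, \label{eq:cumulants} \\
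k_4 &= \frac{8\pi^3}{3} - \frac{2\pi^4}{15} - 4\pi^2 - 8\pi\zeta(3) = 0.00612, \nonumber
\end{align}
whereas the corresponding coefficients of $F$ are $6.580$, $8.522$ and $8.659$.
The fastest growing part of the unknown five-loop coefficient $\ell_n^{(4)}$ is therefore only $k_4 (2\pi/3)^4\, n/2 = 0.059\,n$.

The sum of all higher orders is equally small.
For $n=10$ one has $\phi^2 = 0.225$.
From $p=10$ on, successive terms in Eq.~(\ref{eq:F}) decrease by more than a factor of four,
so the terms up to $p=12$ give $F = 5.77488$ to within $10^{-5}$. Thus
\be
\ln F - \sum_{p=1}^3 k_p \phi^p = 1.75352 - 1.75320 = 3.2 \times 10^{-4},
\label{eq:remainder}
\ee
which changes $\mb$ by $0.07$~MeV.
Truncating $F$ itself at third order gives $5.07150$, an error equivalent to 27~MeV.
In the series for $\hat C_n$ this error has to cancel against omitted terms from the mass conversion.
In $S_n$ it does not arise.

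\subsection{Truncation error}
Eq.~(\ref{eq:remainder}) does not bound the other higher-order terms in Eq.~(\ref{eq:Slarge}), and these must be estimated.
Refs.~\cite{ESM,BMR} follow Erler and Luo~\cite{EL} in using the largest color factor of the first unknown order.
Their rule amounts to $\Delta C_n^{(4)} = \pm 48$ for every $n$.
Since $\hat C_n$ falls by a factor of about 40 between $n=1$ and $n=10$,
the error on $\mb$ rises, and is $3.2$, $4.4$ and $8.8$~MeV for $n = 4$, $6$ and $10$.

We apply the same idea to the series that we truncate, $\Delta \ell_n^{(i)} = \pm C_F C_A^{i-1}$ with $C_A = 3$.
For $i = 1,2,3$ this gives $4/3$, $4$ and $12$, which exceed in magnitude all thirty known coefficients in Table~\ref{tab:coef}.
At the next order,
\be
\Delta \ell_n^{(4)} = \pm 36, \qquad \Delta \mb = \pm 36\, a^4\, \mb = \pm 4.0~{\rm MeV}.
\label{eq:trunc}
\ee
This is larger than the error of Ref.~\cite{ESM} from the same source for $n \leq 5$, and smaller for $n \geq 6$.

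For $n=10$, Eq.~(\ref{eq:trunc}) allows $|\ell^{(4)}|$ to be twenty times $|\ell^{(3)}|$,
while the two preceding ratios are $1.3$ and $4.1$.
It also covers three other common estimates.
The last known term contributes $-2.8$~MeV.
The truncated series (\ref{eq:SR}) and (\ref{eq:mass}) give masses that differ by $1.5$~MeV.
Finally, one may re-expand $S_{10}$ in $a_\mu = \as(\mu)/\pi$ using
\be
a = a_\mu + \beta_0 L\, a_\mu^2 + (\beta_1 L + \beta_0^2L^2)\, a_\mu^3 + \dots, \qquad
L = \ln\frac{\mu^2}{\mb^2}\ , \quad \beta_0 = \frac{23}{12}\ , \quad \beta_1 = \frac{29}{12}\ .
\ee
The mass then moves by $+3.3$~MeV for $\mu = 2\mb$ ($a_\mu = 0.0593$), and by $-1.5$~MeV for $\mu = \mb/2$ ($a_\mu = 0.0909$).

\subsection{Charm mass and gluon condensate}
The coefficients in Table~\ref{tab:coef} treat the charm quark as massless.
We calculate the correction at ${\cal O}(\as^2)$ in the non-relativistic limit, keeping $\hat m_c\sqrt n/\mb$ fixed.

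The free kernel $K_t(r) = (m/4\pi t)^{3/2} e^{-mr^2/4t}$ has the Laplace transform $m\, e^{-r\sqrt{m\omega}}/4\pi r$.
Squaring this shows that $\int_0^\tau {\rm d}t\, K_t(r) K_{\tau-t}(r) = (m/2\pi r)\, K_\tau(2r)$.
To first order in a potential $\delta V$ we therefore have
\be
\delta \ln \M_n = - \int {\rm d}^3r\, \delta V(r)\, \frac{m}{2\pi r} \frac{K_\tau(2r)}{K_\tau(0)}
= -2m \int_0^\infty {\rm d}r\, r\, \delta V(r)\, e^{-m^2r^2/n}.
\label{eq:first}
\ee
For the Coulomb potential this reproduces the term $2\sqrt\pi\,\phi$ in Eq.~(\ref{eq:F}).

The difference between a massive and a massless quark loop is given by the Uehling potential,
$\delta V = - \pi C_F a^2 g(\hat m_c r)/3r$. With $L_z = \ln z + \gamma_E$,
\begin{align}
g(z) &= L_z + \frac56 + \int_1^\infty {\rm d}x\, e^{-2zx} \left( 1 + \frac{1}{2x^2} \right) \frac{\sqrt{x^2-1}}{x^2} \label{eq:g} \\
&= \frac{3\pi}{4} z - \frac32 z^2 + \frac{\pi}{3} z^3 + \frac{z^4}{4} \left( L_z - \frac73 \right)
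+ \frac{z^6}{90} \left( L_z - \frac{127}{60} \right) + \frac{z^8}{2240} \left( L_z - \frac{949}{420} \right) + \dots \nonumber
\end{align}
The series is the sum of the residues at negative $y$ of the Mellin--Barnes integrand
$\frac{3\sqrt\pi}{16} (2z)^{-y} (y+2) \Gamma(y) \Gamma(\frac y2)/\Gamma(\frac{y+5}{2})$.
The same loop raises the pole mass by $C_F a^2 \mb \Delta_c(\rho)$, where $\rho = \hat m_c/\mb$ and~\cite{Gray}
\be
\Delta_c(\rho) = \frac{\pi^2}{8} \rho - \frac34 \rho^2 + \frac{\pi^2}{8} \rho^3
- \left( \frac{\ln^2\rho}{4} - \frac{13}{24} \ln\rho + \frac{\pi^2}{24} + \frac{151}{288} \right) \rho^4 + \dots
\ee
Adding the two effects as in Eq.~(\ref{eq:Slarge}), and setting $m = \mb$ at this order, gives
\be
\delta S_n^{\rm charm} = C_F a^2 \left[ \frac{\pi}{3\sqrt n}\, G(\rho\sqrt n) - \Delta_c(\rho) \right], \qquad
G(\xi) = \int_0^\infty {\rm d}u\, e^{-u^2} g(\xi u).
\label{eq:charm}
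\ee
Integration term by term yields
\begin{align}
G(\xi) = \frac{3\pi}{8} \xi &- 0.6647\, \xi^2 + 0.5236\, \xi^3 + (0.1662 \ln\xi - 0.2334)\, \xi^4 \nonumber \\
&+ (0.0185 \ln\xi - 0.0182)\, \xi^6 + 0.0026\, (\ln\xi - 1)\, \xi^8 + \dots
\end{align}

The terms linear in $\rho$, each worth 11~MeV, cancel in Eq.~(\ref{eq:charm}), as they are known to do in the static energy~\cite{Hoang}.
For $\hat m_c = 1.27$~GeV and $n=10$, the remaining parts of $G$ and $\Delta_c$ are $-0.3706$ and $-0.0511$,
so that $\mb$ is lowered by $2.05$~MeV.
We assign a 100\% uncertainty for relativistic and ${\cal O}(\as^3)$ corrections.
This covers the shift of $-3$~MeV found at the next order in the resummed tenth moment~\cite{Beneke}.
Shifts of $-25$ to $-30$~MeV were reported in Refs.~\cite{Hoang,PZ}, but neither Ref.~\cite{Beneke} nor Eq.~(\ref{eq:charm}) supports them.

The gluon condensate contributes at leading order~\cite{SVZ}
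\be
\delta S_n^{\rm cond} = - \frac{\pi^2}{72}\, \frac{(n+1)(n+2)(n+3)}{2n+5}\, \frac{\langle \frac{\alpha_s}{\pi} G^2 \rangle}{\mb^4}\ ,
\label{eq:cond}
\ee
and we take $\langle \frac{\alpha_s}{\pi} G^2 \rangle = (0.005 \pm 0.005)~{\rm GeV}^4$ as in Ref.~\cite{BMR}.

\section{Numerical results for $\mb$}
\label{sec:results}
We split each moment at $s_0 = (11.2~{\rm GeV})^2$ into a measured part $d_n$ and a tail $T_n$,
\be
\M_n = d_n + T_n, \qquad T_n = h_n \bar R_n, \qquad h_n = \frac{1}{n s_0^n}\ , \qquad
\bar R_n = n s_0^n \int_{s_0}^\infty \frac{{\rm d}s}{s^{n+1}} R_b(s).
\label{eq:split}
\ee
The values of $d_n$ and $h_n$ are given in Sect.~\ref{sec:data}.
The number $\bar R_n$ is a weighted average of $R_b$ above $s_0$.
The data just below $s_0$ average to $R_b = 0.32$,
while perturbative QCD (pQCD) gives $0.387$ at 11.24~GeV and $0.377$ at 13~GeV~\cite{Chet10}, and tends to $1/3$.
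As is customary for high moments~\cite{PS}, we allow a wide range,
\be
\bar R_n = 0.35 \pm 0.10,
\label{eq:Rbar}
\ee
and assume nothing about the shape of $R_b$. In Sect.~\ref{sec:pos} we drop this assumption as well.

For the tenth moment, $\M_{10} = 2.6124 + 0.0363 = 2.6487$, and Eq.~(\ref{eq:mass}) gives
\be
5~{\rm GeV} \left( \frac{0.129255}{2.6487} \right)^{1/20} e^{-0.027089} = 4184.33~{\rm MeV}
\ee
before the corrections (\ref{eq:charm}) and (\ref{eq:cond}).
Errors propagate according to $\delta\mb/\mb = \delta S_n - \delta\M_n/(2n\M_n)$.
The results for $4 \leq n \leq 10$ are collected in Table~\ref{tab:budget}.
The central values lie within 1.5~MeV of each other.
They show no sign of a remainder growing with $n$, although the continuum error of the lower moments limits the strength of this test.

\begin{table}[t]
\begin{center}
\small
\begin{tabular}{|l|rrrrrrr|}
\hline \rule[-2mm]{0mm}{7mm}
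$n$ & 4 & 5 & 6 & 7 & 8 & 9 & 10 \\
\hline
Eq.~(\ref{eq:mass}) & 4182.63 & 4181.87 & 4181.95 & 4182.44 & 4183.05 & 4183.64 & 4184.33 \\
Charm mass & $-1.12$ & $-1.33$ & $-1.51$ & $-1.67$ & $-1.81$ & $-1.93$ & $-2.05$ \\
Condensate & $-0.15$ & $-0.21$ & $-0.28$ & $-0.36$ & $-0.44$ & $-0.54$ & $-0.64$ \\
\hline
$\mb(\mb)$ & 4181.4 & 4180.3 & 4180.2 & 4180.4 & 4180.8 & 4181.2 & 4181.6 \\
\hline\hline
Resonances & 5.6 & 4.9 & 4.3 & 3.8 & 3.4 & 3.1 & 2.8 \\
BaBar data & 1.5 & 1.0 & 0.7 & 0.6 & 0.4 & 0.3 & 0.2 \\
$\bar R_n$ & 24.7 & 12.9 & 7.0 & 4.0 & 2.3 & 1.4 & 0.8 \\
Truncation & 4.0 & 4.0 & 4.0 & 4.0 & 4.0 & 4.0 & 4.0 \\
$C_n^{(3)}$ & 0 & 0.0 & 0.1 & 0.1 & 0.2 & 0.3 & 0.3 \\
Charm mass & 1.1 & 1.3 & 1.5 & 1.7 & 1.8 & 1.9 & 2.0 \\
Condensate & 0.2 & 0.2 & 0.3 & 0.4 & 0.4 & 0.5 & 0.6 \\
\hline
Total & 25.7 & 14.4 & 9.3 & 7.0 & 6.0 & 5.6 & 5.4 \\
\hline
$\Delta\as = +0.001$ & $+1.1$ & $+0.3$ & $-0.3$ & $-0.9$ & $-1.4$ & $-1.8$ & $-2.2$ \\
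\hline
\end{tabular}
\end{center}
\caption{The bottom quark mass (upper part) and its uncertainties (lower part) in MeV.
The total is the sum in quadrature at fixed $\as$.
The last line follows from ${\rm d}S_n/{\rm d}a$ and ${\rm d}\as(\mb)/{\rm d}\as(M_Z) = 3.80$.}
\label{tab:budget}
\end{table}

The smallest error occurs at $n=10$, the highest moment tabulated in Ref.~\cite{Kiyo}, and we take this as our result:
\be
\mb(\mb) = \left( 4181.6 - 2.2\, \frac{\Delta\as}{0.001} \pm 5.4 \right) {\rm MeV}, \qquad \Delta\as = \as(M_Z) - 0.1182.
\label{eq:result}
\ee
The dependence on $\as$ is steeper than in Ref.~\cite{ESM}.
Including the uncertainty $\pm 0.0009$ of the world average~\cite{PDG} raises the total error to 5.7~MeV.

Table~\ref{tab:variants} shows how the error responds to our assumptions.
In its third line we give the five-loop coefficient the range of Refs.~\cite{ESM,BMR},
which at fourth order means $\Delta\ell_{10}^{(4)} = \pm 48/(20\, C_{10}^{(0)}) = \pm 46$, or $\pm5.1$~MeV.
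(The 8.8~MeV quoted earlier is larger by the factor $C_{10}^{(0)}/\hat C_{10}$, a difference of fifth order.)
The last two lines are derived in the next section.

\begin{table}[t]
\begin{center}
\small
\begin{tabular}{|l|c|c|}
\hline \rule[-2mm]{0mm}{7mm}
& $\mb(\mb)$ [MeV] & Moments \\
\hline
Default & $4181.6 \pm 5.4$ & $\M_{10}$ \\
Truncation error from the variation of $\mu$ & $4181.6 \pm 4.9$ & $\M_{10}$ \\
$\Delta C_{10}^{(4)} = \pm 48$ in the exponent & $4181.6 \pm 6.3$ & $\M_{10}$ \\
Error of $C_{10}^{(3)}$ tripled & $4181.6 \pm 5.5$ & $\M_{10}$ \\
Range of $\bar R_{10}$ doubled & $4181.6 \pm 5.6$ & $\M_{10}$ \\
\hline
Only $R_b \geq 0$ assumed above $s_0$ & $4181.6 \pm 6.4$ & $(\M_5, \M_{10})$ \\
Series and error rules of Ref.~\cite{ESM}, $R_b \leq R_b^{\rm pQCD}$ above $s_0$ & $4181.6 \pm 6.2$ & $(\M_1, \M_6)$ \\
\hline
\end{tabular}
\end{center}
\caption{Results at $\as(M_Z) = 0.1182$ under different assumptions.
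Like Ref.~\cite{ESM}, the last line omits the charm mass and the condensate.}
\label{tab:variants}
\end{table}

\section{Experimental moments}
\label{sec:data}
This section gives the input to Eq.~(\ref{eq:split}) and derives two bounds on the unmeasured tail.
Positivity has long been used to bound light quark masses~\cite{LdRT},
and combinations of moments were used in Ref.~\cite{Bodenstein} to suppress the bottom continuum.
Here a lower moment supplies the second side of the bound, so that $\mb$ is confined to a short interval.

\subsection{Resonances and threshold data}
We use the same data as Ref.~\cite{ESM}.
A narrow resonance contributes $9\pi\Gamma_R^e/[\alpha_{\rm em}^2(M_R) M_R^{2n+1}]$ to $\M_n$.
For the $\Upsilon(1S)$, $\Upsilon(2S)$ and $\Upsilon(3S)$, respectively,
\begin{align*}
M_R &= 9.46030,\ 10.02326,\ 10.3552~{\rm GeV}, \\
\Gamma_R^e &= 1.340(18),\ 0.612(11),\ 0.443(8)~{\rm keV}, \\
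\alpha_{\rm em}^2(0)/\alpha_{\rm em}^2(M_R) &= 0.931308,\ 0.930113,\ 0.929450.
\end{align*}
One experiment dominates all three widths, so we add their errors linearly.
Between the open bottom threshold and $s_0$ we take the integrals over the radiatively corrected BaBar data~\cite{BaBar}
from Table~5 of Ref.~\cite{ESM}. They include the $\Upsilon(4S)$.
All contributions are shown in Table~\ref{tab:data}.

\begin{table}[t]
\begin{center}
\small
\begin{tabular}{|r|cccc|c|c|c|}
\hline \rule[-2mm]{0mm}{7mm}
$n$ & $\Upsilon(1S)$ & $\Upsilon(2S)$ & $\Upsilon(3S)$ & Error & BaBar & $d_n$ & $h_n$ \\
\hline
1 & 0.7826 & 0.3001 & 0.1969 & 0.0195 & 0.380(2)(9) & 1.6596 & 7.9719 \\
4 & 1.0917 & 0.2960 & 0.1597 & 0.0229 & 0.237(1)(6) & 1.7844 & 1.0097 \\
5 & 1.2198 & 0.2946 & 0.1489 & 0.0244 & 0.203(1)(5) & 1.8664 & 0.6439 \\
6 & 1.3630 & 0.2932 & 0.1389 & 0.0261 & 0.174(1)(4) & 1.9691 & 0.4278 \\
7 & 1.5230 & 0.2919 & 0.1295 & 0.0280 & 0.149(1)(4) & 2.0934 & 0.2923 \\
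8 & 1.7017 & 0.2905 & 0.1208 & 0.0303 & 0.128(1)(3) & 2.2410 & 0.2039 \\
9 & 1.9014 & 0.2892 & 0.1126 & 0.0328 & 0.111(0)(3) & 2.4142 & 0.1445 \\
10 & 2.1245 & 0.2878 & 0.1050 & 0.0356 & 0.095(0)(2) & 2.6124 & 0.1037 \\
\hline
\end{tabular}
\end{center}
\caption{Contributions to the moments from $s \leq s_0$, their sum $d_n$, and the tail weight $h_n$.
The fifth column is the linear sum of the resonance errors.
The two BaBar errors are uncorrelated and correlated, respectively.}
\label{tab:data}
\end{table}

\subsection{Continuum bound from positivity}
\label{sec:pos}
For $s \geq s_0$ one has $s^{-5} \leq s_0^{-5}$. Any non-negative function $f$ therefore satisfies
\be
0 \leq \int_{s_0}^\infty \frac{{\rm d}s}{s^{k+6}} f(s) \leq \lambda \int_{s_0}^\infty \frac{{\rm d}s}{s^{k+1}} f(s),
\label{eq:ineq}
\ee
where $\lambda = s_0^{-5}$, or $\lambda = 1.2544^{-5} = 0.32197$ in our units.
For $f = R_b$ and $k=5$ this reads $0 \leq T_{10} \leq \lambda T_5$.

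The sum rules express both tails in terms of the mass, $T_n = \M_n - d_n$.
With $w = (4180~{\rm MeV}/\mb)^{10}$, and with Eqs.~(\ref{eq:charm}) and (\ref{eq:cond}) included in $S_n$, the inequalities become
\be
0 \leq 2.6696\, w^2 - 2.6124 \leq \lambda\, (2.0934\, w - 1.8664).
\ee
The change of $a$ with $\mb$ is negligible here.
The left inequality gives $w \geq 0.98923$.
The right one is a quadratic with a single positive root and gives $w \leq 1.00340$.
For central values of the other inputs, it follows that
\be
4178.6~{\rm MeV} \leq \mb(\mb) \leq 4184.5~{\rm MeV}
\label{eq:interval}
\ee
for {\em every\/} cross section above 11.2~GeV, whatever resonances or thresholds it contains.

To include the other errors we write $T_{k+5} = \theta\lambda T_k$ with $0 \leq \theta \leq 1$.
If $\delta_n$ denotes a change of the theoretical moment minus that of the data, then
\be
\frac{\delta\mb}{\mb} = \frac{\delta_{k+5} - \theta\lambda\, \delta_k}{2(k+5) \M_{k+5} - 2k\, \theta\lambda\, \M_k}\ .
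\label{eq:prop}
\ee
We evaluate this at $\theta = 1/2$, where the denominator is $49.6$,
and give the two truncation errors the least favorable relative sign.
The errors are $4.5$~MeV from truncation, $2.7$~MeV from the resonances, $2.1$~MeV from the charm mass,
$0.7$~MeV from the condensate, $0.4$~MeV from the $C_n^{(3)}$, and at most $0.2$~MeV from the BaBar data.
Adding in quadrature the whole half-width of the interval~(\ref{eq:interval}), $3.0$~MeV, gives $(4181.6 \pm 6.4)$~MeV.

\subsection{Continuum bound from the first moment}
Eq.~(\ref{eq:ineq}) also gives an improvement that is independent of the exponentiation and of Eq.~(\ref{eq:trunc}).
To show this we adopt the conventions of Ref.~\cite{ESM}: the series~(\ref{eq:SR}) with $\Delta C_n^{(4)} = \pm 48$,
and no charm mass or condensate correction.
We treat the widths as uncorrelated and keep the coefficients of Table~\ref{tab:coef}.

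In place of a continuum model we assume $R_b \leq R_b^{\rm pQCD}$ above $s_0$.
This holds at the end of the BaBar scan and for the interpolation to pQCD proposed in Ref.~\cite{Chet10}.
A further prominent resonance could violate it, and we use it only in this subsection.

Let $P_n$ be the tail calculated in pQCD.
Above 11.24~GeV, Table~3 of Ref.~\cite{Chet10} gives $2.911(18)$ for $n=1$ and $0.372(5)$ for $n=4$.
Adding the interval from 11.20 to 11.24~GeV with $R_b^{\rm pQCD} = 0.387$,
we find $P_1 = 2.933(18)$ and $\bar R_4^{\rm pQCD} = 0.379(5)$.
Since $R_b^{\rm pQCD}$ decreases with $s$, the average $\bar R_6^{\rm pQCD}$ lies between this value and $0.387$.
We take $0.383(7)$, so that $P_6 = 0.1638(30)$.

Now apply Eq.~(\ref{eq:ineq}) with $k=1$ to $f = R_b^{\rm pQCD} - R_b$, whose moments are $d_n + P_n - \M_n$.
With $v = (4180~{\rm MeV}/\mb)^2$,
\be
0 \leq 2.1329 - 2.1295\, v^6 \leq \lambda\, (4.5926 - 4.5196\, v),
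\ee
which gives $4179.4~{\rm MeV} \leq \mb(\mb) \leq 4183.7~{\rm MeV}$.
The half-width is $2.1$~MeV, compared with a continuum error of $5.8$~MeV for the sixth moment in Ref.~\cite{ESM}.

The denominator in Eq.~(\ref{eq:prop}) is now $24.0$.
The other errors are $4.8$~MeV from truncation, $3.0$~MeV from the resonances, $1.0$~MeV from $P_1$ and $P_6$ added linearly,
$0.5$~MeV from the BaBar data, and $0.1$~MeV from $C_6^{(3)}$.
The result is $(4181.6 \pm 6.2)$~MeV.
With fully correlated widths the error would be $6.7$~MeV.

\section{Conclusions}
\label{sec:conclusions}
We have obtained $\mb(\mb) = (4181.6 \pm 5.4)$~MeV at $\as(M_Z) = 0.1182$, with a total error of $5.7$~MeV when $\as$ is varied.
Table~\ref{tab:compare} compares this with other determinations.

\begin{table}[t]
\begin{center}
\small
\begin{tabular}{|l|l|l|}
\hline \rule[-2mm]{0mm}{7mm}
Reference & Method & $\mb(\mb)$ [MeV] \\
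\hline
Chetyrkin (2009) \cite{Chet09} & second moment & $4163 \pm 16$ \\
Penin (2014) \cite{PZ} & non-relativistic sum rules & $4169 \pm 9$ \\
Beneke (2015) \cite{Beneke} & non-relativistic sum rules & $4203^{+16}_{-34}$ \\
Dehnadi (2015) \cite{DHM} & second moment & $4176 \pm 23$ \\
Erler (2022) \cite{ESM} & $(\M_0,\M_7)$, continuum model & $4180.2 \pm 7.9$ \\
Beltran (2026) \cite{BMR} & $(\M_0,\M_6)$, continuum model & $4182.3 \pm 7.2$ \\
This work & exponentiated tenth moment & $4181.6 \pm 5.7$ \\
\hline
HPQCD (2025) \cite{HPQCD} & lattice, pseudoscalar moments & $4192.3 \pm 6.3$ \\
\hline
\end{tabular}
\end{center}
\caption{Determinations from $e^+e^-$ data and from lattice QCD. Our error includes that of $\as$.
The entry for Ref.~\cite{Beneke} is the value listed in Ref.~\cite{PDG}.}
\label{tab:compare}
\end{table}

Among the phenomenological results, those of Refs.~\cite{ESM,BMR} are closest to ours in method.
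We confirm their central values without their continuum model, and our error is smaller than theirs
even when only positivity is assumed above 11.2~GeV.
The scale dependence of the low moments has recently been reconsidered in Ref.~\cite{YZW},
but for $n \leq 4$ the experimental errors of the moments in Ref.~\cite{Chet09} alone correspond to more than 6~MeV.

The lattice result of Ref.~\cite{HPQCD} lies $1.3$ standard deviations above ours and has a somewhat larger error.
To our knowledge Eq.~(\ref{eq:result}) has the smallest uncertainty of any single determination.
It agrees with the 2024 average over many determinations, $(4183 \pm 7)$~MeV at 90\% confidence level~\cite{PDG}, which remains narrower.

The truncation error is the largest entry in our budget, and it is an estimate rather than a bound.
Our advantage over Ref.~\cite{HPQCD} depends on Eq.~(\ref{eq:trunc}),
whereas the last line of Table~\ref{tab:variants} improves on Refs.~\cite{ESM,BMR} with their own truncation rule.
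Varying the scales of the mass and the coupling independently, as in Ref.~\cite{DHM}, leads to larger errors than either rule.
The continuum is no longer a limitation: exact knowledge of $R_b$ above 11.2~GeV would lower our error by less than $0.1$~MeV.
Further progress requires the five-loop moments, better electronic widths, and the full charm mass dependence.

\end{document}
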